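\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\udim}{\overline{\dim}_M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Ideal points of convex sets of finite volume in $\HH^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I.~Rivin proved that a convex set of finite, positive volume in $\HH^n$ meets the ideal boundary in a set of upper Minkowski dimension at most $(n-1)/2$. We prove this in a few lines, by shrinking the set toward its ideal points in the Klein model. As complements, we use the same device to find bounded sections, and to show that the best possible bound is $\lfloor (n-1)/2\rfloor$ for every $n\ge2$.
\end{abstract}

\maketitle

\section*{Introduction}

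A convex set $C\subset\HH^n$ of finite, positive volume can reach the ideal boundary, and one would like to know how large its set $C_\infty$ of ideal points can be. Rivin met this problem while pursuing a question of Benjamini and Avni about a hyperbolic Dvoretzky theorem, and proved \cite[Theorem 5.2]{rivin} that
\[
\udim C_\infty\le\frac{n-1}{2}.
\]
The purpose of this note is to give a simpler proof.

Rivin looks at $C$ from the center of an inscribed ball. He uses the growth of hyperbolic balls to bound the measure of the set of directions in which $C$ extends far. To pass to neighborhoods of that set, he computes the angular width of the cone joining the inscribed ball to a distant point (his Double Cone Lemma), and then estimates this angle by calculus. More recently MacMahon \cite{macmahon} obtained a finer, summed estimate for $n=3$. He packs the same cones into $C$, after estimating their widths and volumes in the Poincar\'e ball and the half-space.

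Our proof needs no inscribed ball, cone or angle. In the Klein model, shrink the whole of $C$ toward an ideal point until it has size $\epsilon$. The copy stays inside $C$, its Euclidean volume is of order $\epsilon^n$, and the hyperbolic density on it is at least of order $\epsilon^{-(n+1)/2}$. So each copy uses up hyperbolic volume of order $\epsilon^{(n-1)/2}$, and there is room for only $O(\epsilon^{-(n-1)/2})$ disjoint ones.

That convexity forces a definite volume near each ideal point is the principle behind both \cite{rivin} and \cite{macmahon}. Counting disjoint balls by their mass is standard \cite[Chapter 5]{mattila}, and is also how \cite{macmahon} proceeds. Shrinking a convex set toward one of its points is a familiar Euclidean device, and Benjamini and Eldan \cite{be} contract simplices toward their vertices in the Klein model to bound the volume of a polytope from above. What we add is that this one operation replaces all the geometric estimates.

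The note is arranged as follows.

Sections \ref{sec:dim} and \ref{sec:klein} recall the definition of dimension and the Klein model.

Section \ref{sec:shrink} proves the Shrinking Lemma, and Section \ref{sec:limit} deduces Rivin's theorem (Theorem \ref{thm:main}). The proof is complete at that point.

The last two sections are complements. Section \ref{sec:sections} finds bounded sections of $C$. Section \ref{sec:sharp} shows that the bound is attained for odd $n$, and improves it to the sharp value $n/2-1$ for even $n$.

\subsection{Notation}
Throughout, $n\ge2$. We write $B(x,r)$ for an open Euclidean ball, $\lambda$ for Lebesgue measure on $\RR^n$, and $V$ for hyperbolic volume. The letter $c$ stands for positive constants depending only on $n$.

\section{Packings and Minkowski dimension}\label{sec:dim}

For a bounded set $A\subset\RR^n$, let $P(A,\epsilon)$ be the largest number of disjoint balls $B(a,\epsilon)$ with centers $a\in A$. The upper Minkowski dimension of $A$ is
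\[
\udim A=\limsup_{\epsilon\to0}\frac{\log P(A,\epsilon)}{\log(1/\epsilon)}.
\]
Doubling the radii in a maximal packing gives a cover of $A$. Hence this agrees with the definition by measures of $\epsilon$-neighborhoods used in \cite{rivin}, whether these are taken in $\RR^n$ or, for $A\subset\sph^{n-1}$, in the sphere; see \cite[Chapter 5]{mattila}.

\section{Volume in the Klein model}\label{sec:klein}

We identify $\HH^n$ with $B(0,1)$ by the Klein model. Hyperbolic convexity is then Euclidean convexity, and (see, for example, \cite[Section 1]{be})
\begin{equation}\label{eq:volume}
V(A)=\int_A\frac{dx}{(1-|x|^2)^{(n+1)/2}}.
\end{equation}
The \emph{limit set} of a convex set $C\subset\HH^n$ is $C_\infty=\overline C\cap\sph^{n-1}$, where the bar denotes closure in $\RR^n$. The boundary of a convex set has measure zero, so we may and do assume that $C$ is closed in $\HH^n$.

\section{The shrunken copy}\label{sec:shrink}

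\begin{lemma}[Shrinking Lemma]\label{lem:shrink}
Let $C\subset\HH^n$ be convex, let $\xi\in C_\infty$, and let $0<\epsilon\le1$. Then
\[
V\bigl(C\cap B(\xi,\epsilon)\bigr)\ge4^{-n}\lambda(C)\,\epsilon^{(n-1)/2}.
\]
\end{lemma}

\begin{proof}
Put $C'=(1-\frac\epsilon2)\xi+\frac\epsilon2C$. This set lies in $C$ by convexity, and in $B(\xi,\epsilon)$ because $C\subset B(\xi,2)$. Every $x\in C'$ thus satisfies $1-|x|^2\le2(1-|x|)<2\epsilon$, and \eqref{eq:volume} gives
\[
V(C')\ge(2\epsilon)^{-(n+1)/2}\Bigl(\frac\epsilon2\Bigr)^{n}\lambda(C)\ge4^{-n}\lambda(C)\,\epsilon^{(n-1)/2}.\qedhere
\]
\end{proof}

\section{Application to the limit set}\label{sec:limit}

\begin{theorem}\label{thm:main}
If $C\subset\HH^n$ is convex, with nonempty interior and finite volume, then $\udim C_\infty\le(n-1)/2$. More precisely,
\[
P(C_\infty,\epsilon)\le4^n\,\frac{V(C)}{\lambda(C)}\,\epsilon^{-(n-1)/2}\qquad(0<\epsilon\le1).
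\]
\end{theorem}

\begin{proof}
Add the inequalities of Lemma \ref{lem:shrink} over $P(C_\infty,\epsilon)$ disjoint balls centered on $C_\infty$. The left sides add up to at most $V(C)$, and $\lambda(C)>0$.
\end{proof}

\begin{corollary}
For such $C$, the $\frac{n-1}2$-dimensional Hausdorff measure of $C_\infty$ is zero. In particular, $C_\infty$ has Hausdorff dimension at most $(n-1)/2$, and contains no smooth submanifold of dimension $(n-1)/2$ or more.
\end{corollary}

\begin{proof}
The left sides in fact add up to at most $V(C\setminus B(0,1-\epsilon))$, which tends to $0$ with $\epsilon$. So $C_\infty$ is covered by $o(\epsilon^{-(n-1)/2})$ balls of radius $2\epsilon$.
\end{proof}

For $n=3$ this is essentially \cite[Corollary 3.6]{macmahon}.

\section{Application to sections through a point}\label{sec:sections}

Given $p\in\HH^n$, choose the Klein model so that $p=0$, and give the $k$-planes through $p$ their rotation invariant probability measure.

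\begin{theorem}
Let $C$ be as in Theorem \ref{thm:main}. If $1\le k\le(n+1)/2$, then almost every $k$-plane through $p$ meets $C$ in a bounded set. If $k<(n+1)/2$, then at least half of these sections lie within hyperbolic distance
\[
\frac{\log\bigl(V(C)/\lambda(C)\bigr)}{n+1-2k}+c
\]
of $p$.
\end{theorem}

\begin{proof}
For $\epsilon\le1/2$ put $A(\epsilon)=C\setminus B(0,1-\epsilon)$. The proof of Lemma \ref{lem:shrink} applies to any $\xi\in A(\epsilon)$, now with $1-|x|^2<4\epsilon$. Hence $A(\epsilon)$ is covered by at most $c\,\epsilon^{-(n-1)/2}\,V(A(2\epsilon))/\lambda(C)$ balls of radius $2\epsilon$ with centers of norm at least $1/2$, where $A(2\epsilon)=C\setminus B(0,1-2\epsilon)$. By rotation invariance, a random $k$-plane meets one such ball with probability at most the normalized measure of
\[
\{\theta\in\sph^{n-1}:\operatorname{dist}(\theta,\RR^k)<4\epsilon\},
\]
which is at most $c\,\epsilon^{n-k}$. So it meets $A(\epsilon)$ with probability at most
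\[
c\,\epsilon^{(n+1-2k)/2}\,V(A(2\epsilon))/\lambda(C).
\]
This tends to $0$ with $\epsilon$, which proves the first claim. For the second, take $\epsilon$ to be a sufficiently small constant times $(\lambda(C)/V(C))^{2/(n+1-2k)}$, noting that $\lambda(C)\le V(C)$. The ball $B(0,1-\epsilon)$ has hyperbolic radius at most $\frac12\log(2/\epsilon)$.
\end{proof}

The coefficient of $\log V(C)$ is the one in \cite[Theorem 6.3]{rivin}. That theorem also tracks the dependence on the dimension and the inradius, which we do not attempt.

\section{What is the best bound?}\label{sec:sharp}

Put $m=\lfloor(n-1)/2\rfloor$. We show that $m$ is the largest possible dimension of $C_\infty$, in both the Hausdorff and the Minkowski sense.

\subsection{Explicit limit sets}
For $n=3$, Rivin \cite[Theorem 9.1]{rivin} reaches every dimension below $1$ with Cantor sets on an equator. We adapt his examples, using a Cantor set of full dimension of the kind suggested in \cite[Remark 3.8]{macmahon}.

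\begin{theorem}
There is a convex set $C\subset\HH^n$, with nonempty interior and finite volume, whose limit set has Hausdorff dimension $m$.
\end{theorem}

\begin{proof}
Let $E\subset\sph^m$ be a closed set spanning $\RR^{m+1}$, let $L$ be the convex hull of $E\cup\{0\}$, and put
\[
C=\{(x,y)\in L\times\RR^{n-m-1}:\ |x|+2|y|<1\}.
\]
This set is convex and has nonempty interior. On it $1-|x|^2-|y|^2\ge(1-|x|)/2$. Hence $C_\infty=E\times\{0\}$, and integration in $y$ gives
\[
V(C)\le c\int_L(1-|x|)^{(n-3)/2-m}\,dx.
\]
For even $n$ the exponent is $-1/2$, and $E=\sph^m$ will do.

For odd $n$ the exponent is $-1$. For $\theta\in\sph^m$ let $\rho(\theta)=\operatorname{dist}(\theta,E)$. If $s>0$ and $s\theta\in L$, then $s\le\max_{\xi\in E}\xi\cdot\theta=1-\rho(\theta)^2/2$. So in polar coordinates, with $\sigma$ the measure on $\sph^m$,
\begin{equation}\label{eq:log}
V(C)\le c\int_{\sph^m}\log\frac2\rho\,d\sigma=c\int_0^2\sigma\{\rho<\epsilon\}\,\frac{d\epsilon}{\epsilon}.
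\end{equation}
Construct a Cantor set $F\subset[0,1]$ by keeping the two ends of each interval, so that stage $j$ consists of $2^j$ intervals of length $\ell_j=2^{-j}(j+1)^{-2}$. Let $E$ be a bi-Lipschitz image of $F^m$ in $\sph^m$.

Suppose $\ell_j\le\epsilon<\ell_{j-1}$. Then $\sigma\{\rho<\epsilon\}\le c\,2^{jm}\ell_{j-1}^m\le c\,j^{-2}$. As $\ell_{j-1}/\ell_j\le8$, the integral \eqref{eq:log} converges. On the other hand, an interval of length $\epsilon$ meets at most two intervals of stage $j-1$. The natural probability measure on $F$ therefore gives it mass at most $4\cdot2^{-j}$, which is $O(\epsilon^s)$ for every $s<1$. The mass distribution principle, applied to the product measure, shows that $E$ has Hausdorff dimension $m$. In particular $E$ spans $\RR^{m+1}$.
\end{proof}

\subsection{Even dimensions}
Here one gains by shrinking $C$ toward a simplex instead of a point. The case $n=2$ of the next theorem is an observation of Storm recorded in \cite{rivin}; we know of no earlier statement for $n\ge4$. Bounding dimension through approximation by planes is a standard method; compare \cite{mv}.

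\begin{theorem}
If $n=2m+2$ and $C$ is as in Theorem \ref{thm:main}, then $\udim C_\infty\le m$.
\end{theorem}

\begin{proof}
Write $P(t)=P(C_\infty,t)$ and let $0<\delta,t\le1/2$. Positive constants $c'$ may depend on $C$ and $\delta$, but not on $t$. Take a maximal packing by balls $B(\xi_i,t)$ with $\xi_i\in C_\infty$. The pieces $A_i=C_\infty\cap B(\xi_i,2t)$ cover $C_\infty$. Call a piece \emph{flat} if it lies within $\delta t$ of an affine $m$-plane. Comparing Euclidean volumes gives $P(A_i,\delta t)\le c\,\delta^{-m}$ for flat pieces, and $P(A_i,\delta t)\le c\,\delta^{-n}$ for all pieces.

If $A_i$ is not flat, choose $m+2$ of its points, each farther than $\delta t$ from the affine span of its predecessors. They span a simplex $\Delta\subset\overline C$ of $(m+1)$-dimensional volume at least $c't^{m+1}$. Put
\[
C'=(1-t^2)\Delta+t^2C\subset C.
\]
Since $C$ contains a ball, $C'$ contains the orthogonal product of a translate of $(1-t^2)\Delta$ with an $(m+1)$-dimensional ball of radius $c't^2$. So $\lambda(C')\ge c't^{3m+3}$. The inequality $x\cdot\xi_i\ge1-2t^2$ holds at the vertices of $\Delta$, hence on $\Delta$, and $C'$ lies within $2t^2$ of $\Delta$. Thus $C'\subset B(\xi_i,3t)$, and $1-|x|^2\le8t^2$ on $C'$. By \eqref{eq:volume},
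\[
V\bigl(C\cap B(\xi_i,3t)\bigr)\ge c't^{3m+3-(n+1)}=c't^m.
\]
No point lies in more than $4^n$ of the balls $B(\xi_i,3t)$, so at most $c't^{-m}$ pieces are not flat. Therefore
\[
P(\delta t)\le c\,\delta^{-m}P(t)+c't^{-m}.
\]
Given $s>m$, choose $\delta$ with $c\,\delta^{s-m}\le1/2$. The numbers $a_j=\delta^{js}P(\delta^j)$, $j\ge1$, satisfy $a_{j+1}\le a_j/2+c'$, and so are bounded. Since $P$ is monotone, $\udim C_\infty\le s$.
\end{proof}

\end{document}
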